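\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bg}{\bar g}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Y-ADM charges on curved backgrounds\\[4pt] and for wrapped branes}
\vskip 1cm
{\bf ABSTRACT}
\end{center}
\begin{quote}
Kastor and Traschen associated gravitational charges to the Yano tensors of flat spacetime, and expected the construction to extend to every background with a Yano tensor. We find the necessary and sufficient condition for these Y-ADM charges to be gauge invariant, for any background and any rank. On an Einstein background it holds for all Killing vectors, but at higher rank it holds exactly when the Weyl tensor annihilates the Yano tensor. It therefore fails for Kerr, and holds for the covariantly constant forms of reduced holonomy compactifications. For these compactifications we show, in the nonlinear theory, that the charges depend only on the homology class of an internal cycle, and that they determine the mass and the scalar charges of all metric moduli. The Y-ADM mass density can be negative in vacuum. For static spacetimes obeying an energy condition we prove that it is nonnegative, allowing horizons and assuming nothing about the Weyl tensor.
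\end{quote}

\section{Introduction}

In this paper we determine which backgrounds carry Y-ADM charges. These charges were introduced by Kastor and Traschen (KT) \cite{KT}, who found that the Abbott-Deser (AD) construction \cite{AD} still works in flat spacetime when the Killing vector is replaced by a Yano tensor \cite{Yano} of rank $n$. The charge is then an integral over a surface of dimension $D-n-1$, and can measure the mass density of a brane. KT expected the same to be true of any background with a Yano tensor. They singled out (anti-)deSitter spacetimes and products of flat spacetime with reduced holonomy spaces.

The maximally symmetric case was settled by Cebeci, Sar{\i}o\u{g}lu and Tekin \cite{CST} (see also \cite{GLS}). Lindstr\"om and Sar{\i}o\u{g}lu \cite{LS} then considered general backgrounds. They showed that the linearized KT current is the divergence of the KT boundary term up to a remainder algebraic in the perturbation. They required this remainder to vanish, and checked that it does for maximally symmetric backgrounds. Later work treats conformal Yano tensors, either in flat spacetime \cite{GMO,HHL} or as exact tensors of the full metric \cite{HLV}. As far as we know, no higher rank charge has been constructed on a background with Weyl curvature.

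We take a different criterion. Any boundary term has a conserved divergence, and what makes the AD integral a charge is its invariance under linearized diffeomorphisms. This is the point of view of \cite{Michel} for ADM-type charges, and the invariance of the KT integrals in flat spacetime was checked in \cite{GMO}. Our main result, in section \ref{sec:AD}, is an exact formula for the gauge variation on an arbitrary background. It gives a necessary and sufficient condition for invariance, and shows that when this condition fails no change to the undifferentiated terms can help. The expectation of KT turns out to be false in general and true in the cases they singled out.

In section \ref{sec:wrapped} we pass to the nonlinear theory and construct the charges of spacetimes asymptotic to $\mathbb R^{1,d}\times X$, with $X$ compact and Ricci flat. The charge of a covariantly constant form is a cohomology class on $X$. For Calabi-Yau, hyperk\"ahler, $G_2$ and ${\rm Spin}(7)$ spaces these classes determine the mass and all scalar charges of the metric moduli.

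Finally, KT suggested that their charges might enter Bogomol'nyi bounds. The known positivity results \cite{KSTT,Tomizawa} need a condition on the Weyl tensor, or a translational symmetry together with an energy condition on the reduced theory. In section \ref{sec:pos} we show that no energy condition alone can suffice, and then prove positivity and rigidity for static spacetimes without either assumption. The proof adapts the harmonic coordinate argument of Bartnik and Minerbe \cite{Bartnik,Minerbe}, using the boundary inequality of Miao and Wang \cite{MW}.

\section{Yano tensors}

Let $\bg_{ab}$ be a background metric in $D$ dimensions. The derivative $\nabla_a$, the curvature $R_{abcd}$ and the raising of indices all refer to $\bg_{ab}$. Our conventions are $[\nabla_a,\nabla_b]\omega_c=R_{abc}{}^d\omega_d$ and $R_{ac}=R_{abc}{}^b$.

All ranks can be treated at once by using the covariantly constant operators $\ve^a$ and $\io_a$ of exterior and interior multiplication. The $\ve$'s anticommute, as do the $\io$'s, and
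\begin{equation}\label{alg}
\io^a\ve^b+\ve^b\io^a=\bg^{ab},\qquad
\io^a\ve^b\ve^c=\bg^{ab}\ve^c-\bg^{ac}\ve^b+\ve^b\ve^c\io^a .
\end{equation}
On $p$-forms, $\ve^a\io_a=p$ and $\io^a\ve_a=D-p$. We write
\begin{equation}
\rd=\ve^a\nabla_a,\qquad \dv=\io^a\nabla_a,\qquad s\cdot\omega=s_{ab}\,\ve^a\io^b\omega .
\end{equation}
Since $\dv=\pm{*}\rd{*}$, we have $\dv\dv=0$, and ${*}\dv\omega$ integrates to zero over any closed surface.

An $n$-form $f$ is a Yano tensor if
\begin{equation}\label{yano}
\nabla_af=\io_aF
\end{equation}
for some $(n+1)$-form $F$, which is then equal to $\rd f/(n+1)$. We take $1\le n\le D-2$. Commuting two derivatives gives
\begin{equation}\label{comm}
\io_b\nabla_aF-\io_a\nabla_bF=R_{abcd}\,\ve^c\io^df .
\end{equation}
Applying $\ve^b$, and using $\rd F=0$ and the first Bianchi identity, gives the standard relation \cite{KT,Semmelmann}
\begin{equation}\label{prolong}
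n\nabla_aF=R_{abcd}\,\ve^b\ve^c\io^df=-\tfrac12R_{bcad}\,\ve^b\ve^c\io^df .
\end{equation}

\section{AD construction on a curved background}\label{sec:AD}

\subsection{The linearized Yano current}

Write the spacetime metric as $g=\bg+h$ and define the $(n+1)$-form
\begin{equation}\label{L}
L[h]=(\nabla_bh_{ac})\,\io^a\ve^b\ve^cf+h_{ac}\,\io^a\ve^cF .
\end{equation}
In components, $l=-L/2n$ is the boundary term in the appendix of \cite{KT}, now read on a curved background.

The divergence of $L$ has two terms containing first derivatives of $h$,
\[
(\nabla_bh_{ac})\,\io^e\io^a\ve^b\ve^c\io_eF+(\nabla_bh_{ac})\,\io^b\io^a\ve^cF .
\]
By (\ref{alg}), $\io^e\io^a\ve^b\ve^c\io_e=-\io^b\io^a\ve^c+\io^c\io^a\ve^b$. As $h_{ac}$ is symmetric, the two terms cancel. Let $R^L_{abcd}$ be the linearization of $R_{abc}{}^d$ with its last index lowered. It satisfies $R^L_{abcd}\,\io^a\io^b\ve^c\ve^d=-2\nabla_a\nabla_ch_{bd}\,\io^a\io^b\ve^c\ve^d$, and so
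\begin{equation}\label{k}
k\equiv\dv l=\frac1{4n}R^L_{abcd}\,\io^a\io^b\ve^c\ve^df-\frac1{2n}h_{bc}\,\io^a\io^b\ve^c\nabla_aF .
\end{equation}
This current is conserved on every background, and it reduces to that of \cite{KT} in flat spacetime. Equation (\ref{k}) is a rearrangement of the identity found in \cite{LS}, with their remainder kept as part of the current.

\subsection{Gauge transformations}

Now take $h=\Lie_\xi\bg$ and set $A=\rd\xi$, so that $h_{ac}=2\nabla_c\xi_a+A_{ac}$. The Ricci identity and $\rd A=0$ give
\[
(\nabla_bh_{ac})\,\ve^b\ve^c=R_{bcad}\,\xi^d\,\ve^b\ve^c+(\nabla_aA)\wedge{}.
\]
From (\ref{yano}) we have
\[
\dv(A\wedge f)=\io^a(\nabla_aA\wedge f)-A_{ac}\,\io^a\ve^cF .
\]
Since $h_{ac}+A_{ac}=2\nabla_a\xi_c$, these combine to give
\begin{equation}\label{step}
L[\Lie_\xi\bg]=\dv(A\wedge f)+2(\nabla_a\xi_c)\,\io^a\ve^cF+R_{bcad}\,\xi^d\,\io^a\ve^b\ve^cf .
\end{equation}
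The second term is
\[
2(\nabla_a\xi_c)\,\io^a\ve^cF=2\dv(\xi\wedge F)-2\xi^a\nabla_aF+2\,\xi\wedge\dv F .
\]
By (\ref{alg}) and (\ref{prolong}), the third is
\[
R_{bcad}\,\xi^d\,\io^a\ve^b\ve^cf=2\xi^aR_{ab}\,\ve^bf+2n\,\xi^a\nabla_aF .
\]
We therefore have the identity
\begin{equation}\label{gauge}
L[\Lie_\xi\bg]=\dv\big(\rd\xi\wedge f+2\,\xi\wedge F\big)+2\,\xi^a\cO_a ,
\end{equation}
where
\begin{equation}\label{O}
\cO_a=(n-1)\nabla_aF+R_{ab}\,\ve^bf+\ve_a\dv F .
\end{equation}
No field equations have been used.

\subsection{Y-ADM charges}

For a closed oriented surface $S$ of dimension $D-n-1$, consider the Y-ADM integral $\frac1{8\pi}\int_S{*}l$. When $S$ bounds, this is also a volume integral of ${*}k$. Our main result is the following.

\begin{quote}\em
The Y-ADM integral is invariant under $h\to h+\Lie_\xi\bg$, for all $\xi$ and all $S$, if and only if $\cO_a=0$. The current $k$ is then gauge invariant as well. If $\cO_a\neq0$, invariance cannot be restored by adding to $l$ any term algebraic in $h$.
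\end{quote}

If $\cO_a=0$, both invariance statements follow from (\ref{gauge}). For the converse, suppose that $L+B^{ab}h_{ab}$ has invariant integrals, where $B^{ab}=B^{ba}$ is any background tensor with values in $(n+1)$-forms. Taking $S$ to be the boundary of an arbitrary small ball, we find that
\[
\dv\big(\xi^a\cO_a+B^{ab}\nabla_a\xi_b\big)=0
\]
for every $\xi$.

At a given point, choose $\xi=0$ and $\nabla\xi=0$, with $\nabla_{(c}\nabla_{a)}\xi_b$ arbitrary. This shows that $\io^cB^{ab}$ is antisymmetric in $c,a$. It is also symmetric in $a,b$, and so it vanishes. A form of positive degree with no nonzero contraction is zero, and hence $B^{ab}=0$. Now choose $\xi=0$ with $\nabla_c\xi^a$ arbitrary. This gives $\io^c\cO_a=0$, so that $\cO_a=0$, and the proof is complete.

\subsection{Einstein backgrounds}

Suppose that $R_{ab}=(D-1)\kappa\,\bg_{ab}$, so that the Riemann and Weyl tensors are related by $R_{abcd}=W_{abcd}+\kappa(\bg_{ac}\bg_{bd}-\bg_{ad}\bg_{bc})$. Set $P_a=\nabla_aF+\kappa\,\ve_af$. Equations (\ref{comm}) and (\ref{prolong}) become
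\begin{equation}\label{PW}
\io_bP_a-\io_aP_b=W_{abcd}\,\ve^c\io^df,\qquad nP_a=\ve^b\,W_{abcd}\,\ve^c\io^df ,
\end{equation}
while (\ref{O}) gives
\begin{equation}\label{OP}
\cO_a=(n-1)P_a+\ve_a\io^bP_b,\qquad \io^a\cO_a=(D-1)\,\io^aP_a .
\end{equation}

For $n=1$, the trace $\io^aP_a$ vanishes because the Weyl tensor is traceless. Then $\cO_a=0$, and we recover the invariance of the AD charges. For $n\ge2$, equation (\ref{OP}) shows that $\cO_a=0$ is equivalent to $P_a=0$. Using (\ref{PW}), we conclude that {\em on an Einstein background, a Yano tensor of rank $n\ge2$ has gauge invariant Y-ADM charges if and only if it satisfies the equivalent conditions}
\begin{equation}\label{special}
\nabla_aF=-\kappa\,\ve_af\qquad\Longleftrightarrow\qquad W_{abcd}\,\ve^c\io^df=0 .
\end{equation}
The first of these defines the special Killing forms of the mathematical literature \cite{Semmelmann}. The factor $n-1$ in (\ref{O}) explains why no such restriction is seen for Killing vectors. Here are some examples.

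\begin{itemize}
\item On a maximally symmetric background every Yano tensor satisfies (\ref{special}), which accounts for the results of \cite{KT,CST}.

\item On a Ricci flat background the condition is that $F$ be covariantly constant. Every covariantly constant form qualifies, and so reduced holonomy compactifications have Y-ADM charges.\footnote{These backgrounds need not satisfy the condition of \cite{LS}, where $R_{ab}{}^{cd}$ is linearized. For constant $f$ and $R_{ab}=0$, normal ordering and (\ref{comm}) reduce their remainder to a nonzero multiple of $R_{acbd}h^{cd}\,\ve^a\io^bf$. For the $3$-form of a curved $G_2$ space this is nonzero for some $h$.}

\item Let $\bg=\rd\rho^2+e^{2\rho}g_0$, with $g_0$ Ricci flat, and let $\varphi$ be a covariantly constant $n$-form of $g_0$. Then $f=e^{(n+1)\rho}\varphi$ is a Yano tensor with $F=\rd\rho\wedge f$ and $\nabla_aF=\ve_af$. This gives charges on Einstein backgrounds with $\kappa=-1$ and nonzero Weyl tensor.

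\item If the Weyl tensor is invertible as a map on $2$-forms, (\ref{special}) requires $f$ to be invariant under the whole Lorentz algebra, so that $f=0$. In $D=4$ a Weyl tensor of type D is invertible. The Yano tensor of a Kerr or Kerr-(A)dS background with nonzero mass therefore has no gauge invariant charge, although the Killing vectors do.
\end{itemize}

The last statement concerns exact invariance on that background. It does not prevent us from computing the charges of Kerr relative to flat spacetime.

Condition $\cO_a=0$ also has solutions that are not Einstein. Let $\bg=w^2g_1+g_2$, where $g_1$ is any $n$-dimensional metric and $w>0$ is a function on the second factor. This includes the boost invariant branes considered in \cite{KT}. If $\nu$ is the volume form of $w^2g_1$, then $f=w\nu$ is a Yano tensor with $F=\rd w\wedge\nu$. Along the first factor $\nabla_aF$ and $\cO_a$ vanish. Along the second,
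\[
\cO_a=\big(w\Ric[g_2]-\nabla\nabla w+g_2\nabla^2w\big)_{ab}\,\ve^b\nu ,
\]
with derivatives taken in $g_2$. The charges are thus invariant exactly when $w$ is a static potential for $g_2$, whatever the choice of $n$ and $g_1$.

\section{Charges of wrapped branes}\label{sec:wrapped}

\subsection{Boundary conditions}

We now take
\[
\bg=-\rd t^2+\rd x^i\rd x^i+g_X ,
\]
where $i=1,\dots,d$ with $d\ge3$, and $X$ is a closed, connected, oriented Ricci flat Riemannian manifold of dimension $q\geq 1$. Greek indices are tangent to $X$ and $A=(t,\alpha)$. We set $r=|x|$ and $\theta^i=x^i/r$.

A quantity is $O(r^{-a})$ if it and all its derivatives along $X$ obey this bound, with one further power of $1/r$ for each derivative in $t$ or $x^i$. Derivatives along $X$ must not be assumed to improve the falloff, since this would exclude most of the moduli. We suppose that, for some $0<\eta<1$,
\begin{equation}\label{fall}
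\begin{aligned}
h_{ij}&=r^{2-d}H_{ij}+O(r^{2-d-\eta}), &\qquad h_{AB}&=r^{2-d}H_{AB}+O(r^{2-d-\eta}),\\
h_{iA}&=r^{1-d}H_{iA}+O(r^{1-d-\eta}), &\Ric[g]&=O(r^{-d-\eta}),
\end{aligned}
\end{equation}
where the $H$'s are smooth functions of $\theta$ and of the point in $X$. The leading rates are those of \cite{KSTT}. Nothing is assumed about the interior.

Let $\varphi$ be a covariantly constant $p$-form on $X$, and take $f=\rd t\wedge\varphi$. The surface of integration is $S_r\times C$ at fixed $t$, where $S_r$ is a coordinate sphere and $C$ is a $(q-p)$-cycle in $X$. Let $\lambda$ be the $p$-form on $X$ that multiplies $\rd r\wedge\rd t$ in $L$. We define
\begin{equation}\label{Ydef}
Y[\varphi,C]=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}\rd A\int_C{*}_X\lambda .
\end{equation}
Up to orientation, this is $n=p+1$ times the charge as normalized in \cite{KT}.

Expanding (\ref{L}) with (\ref{alg}), the terms with a time index cancel and we find
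\[
\lambda=\theta^i\Big[\big(\partial_jh_{ij}-\partial_ih_{jj}+\nabla^\alpha h_{i\alpha}-\partial_ih^\alpha{}_\alpha\big)\varphi+\big(\partial_ih_{\alpha\beta}-\nabla_\alpha h_{i\beta}\big)\ve^\alpha\io^\beta\varphi\Big].
\]
Introduce
\[
\mu=\theta^i(\partial_jh_{ij}-\partial_ih_{jj}),\qquad b_\alpha=\theta^ih_{i\alpha},\qquad K_{\alpha\beta}=\partial_rh_{\alpha\beta}-2\nabla_{(\alpha}b_{\beta)} .
\]
Then $\lambda=(\mu-\tr K)\varphi+K\cdot\varphi-\dv_X(b\wedge\varphi)$, and the last term drops out of (\ref{Ydef}). By (\ref{fall}) the limits
\[
m=\lim_{r\to\infty}\int_{S_r}\mu\,\rd A,\qquad s_{\alpha\beta}=\lim_{r\to\infty}\int_{S_r}K_{\alpha\beta}\,\rd A
\]
exist and do not depend on $t$. The charge is therefore finite and conserved, with value
\begin{equation}\label{Yms}
Y[\varphi,C]=\frac1{16\pi}\int_C{*}_X\big[(m-\tr s)\,\varphi+s\cdot\varphi\big].
\end{equation}

It is also invariant under nonlinear changes of the asymptotic coordinates. Consider the flow of a vector field with
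\[
\xi_i=O(r^{3-d}),\qquad \xi_A=O(r^{2-d}),\qquad \nabla_A\xi_i=O(r^{1-d}),
\]
along which (\ref{fall}) holds uniformly. The rate of change of $h$ is $\Lie_\xi\bg+\Lie_\xi h$. The first term does not contribute at any radius, by (\ref{gauge}). The mixed components of $\Lie_\xi h$ are $O(r^{3-2d})$ and the others are $O(r^{4-2d})$. Its contribution to the integral is then $O(r^{2-d})$, which vanishes in the limit.

\subsection{Dependence on the cycle}

For $n\ge2$ the current $k$ does not vanish in vacuum, so conservation does not by itself allow us to deform $C$. We must use the field equations. Recall that
\begin{equation}\label{RicL}
2R^L_{ab}=-\nabla^2h_{ab}+\nabla^c\nabla_ah_{bc}+\nabla^c\nabla_bh_{ac}-\nabla_a\nabla_b\,h^c{}_c .
\end{equation}

At order $r^{2-d}$ only derivatives along $X$ contribute to $\Ric[g]$, and the nonlinear terms are negligible. The $ij$ and $tt$ components say that $H_{ij}$ and $H_{tt}$ are harmonic on $X$. They are therefore constant on $X$, and so is $m$. The $\alpha\beta$ components then say that $H_{\alpha\beta}$ solves the linearized vacuum equations on $X$. So does $s$, which differs from $(2-d)\int H_{\alpha\beta}\,\rd\Omega$ by a Lie derivative of $g_X$.

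Next consider the $i\alpha$ components at order $r^{1-d}$. Each term has an odd number of transverse indices, and so contains a transverse derivative or a mixed component of $h$. The nonlinear terms are therefore $O(r^{3-2d})$, and again negligible. Since $H_{ij}$ and $H_{tt}$ are constant on $X$, equation (\ref{RicL}) gives
\[
2\theta^i\Ric[g]_{i\alpha}=\nabla^\beta K_{\alpha\beta}-\nabla_\alpha\tr K+O(r^{1-d-\eta}),
\]
and hence $\nabla^\beta s_{\alpha\beta}=\nabla_\alpha\tr s$.

Because $X$ is Ricci flat, any Hessian satisfies both of the equations just found for $s$. Choose a function $u$ on $X$ such that $\sigma=s-\nabla\nabla u$ has constant trace. Then $\sigma$ is divergence free, and the linearized vacuum equations reduce to
\begin{equation}\label{Lich}
\Delta_L\sigma_{\alpha\beta}\equiv-\nabla^2\sigma_{\alpha\beta}-2R_{\alpha\gamma\beta\delta}\,\sigma^{\gamma\delta}=0 .
\end{equation}
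Thus $\sigma$ is an infinitesimal modulus of $X$. Up to a constant factor and a gauge transformation, it is the monopole part of the $r^{2-d}$ term in the internal metric. Its components are the scalar charges.

The Hessian does not contribute to (\ref{Yms}), since
\[
(\nabla\nabla u)\cdot\varphi-(\nabla^2u)\,\varphi=-\dv_X(\rd u\wedge\varphi).
\]
The Lichnerowicz operator $\Delta_L$ is defined on tensors of every type. It commutes with covariantly constant bundle maps, and on forms it is the Hodge Laplacian \cite{Wang,SW}. Applying this to the map $\sigma\mapsto\sigma\cdot\varphi$, we see that $\sigma\cdot\varphi$ is harmonic. With $s$ replaced by $\sigma$, the integrand in (\ref{Yms}) is then a harmonic form on a closed manifold. It follows that {\em $Y[\varphi,C]$ depends only on the homology class of $C$.}

\subsection{Mass and scalar charges}

Two of the charges exist for every $X$. Taking $\varphi=1$ and $C=X$ gives the ADM mass $M$. Taking $\varphi$ to be the volume form and $C$ to be a point gives the Y-ADM mass density $\cM$. Their values are
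\[
M=\frac{\vol X}{16\pi}\,(m-\tr\sigma),\qquad \cM=\frac m{16\pi}.
\]
Writing $\hat\sigma$ for the traceless part of $\sigma$, the general charge is
\begin{equation}\label{Yfinal}
Y[\varphi,C]=\Big[\Big(1-\frac pq\Big)\frac M{\vol X}+\frac pq\,\cM\Big]\int_C{*}_X\varphi+\frac1{16\pi}\int_C{*}_X(\hat\sigma\cdot\varphi).
\end{equation}

A harmonic form is fixed by its periods. The charges therefore determine $M$, $\tr\sigma$, and $\hat\sigma\cdot\varphi$ for every $\varphi$. Now let $X$ be a flat torus, a space with holonomy $SU(N)$, $Sp(N)$, $G_2$ or ${\rm Spin}(7)$, or a product of these. The subgroup of $GL(q)$ fixing all the constant forms is then the holonomy group \cite{Joyce}. Its Lie algebra consists of antisymmetric matrices, so no nonzero symmetric tensor annihilates every $\varphi$. Hence {\em for these compactifications the Y-ADM charges determine the mass and every scalar charge of the metric moduli}, and by (\ref{Yfinal}) they are determined by them.

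On a Calabi-Yau threefold, for example, the K\"ahler form and the $4$-cycles give the charges of the K\"ahler moduli. The holomorphic $3$-form and the $3$-cycles give those of the complex structure moduli.

\section{Positive vs.\ negative charges}\label{sec:pos}

\subsection{Negative mass density in vacuum}

The charges depend only on the spatial metric. Consider time symmetric data on $\mathbb R^3\times S^1$ with
\[
\gamma=e^{-\psi}v^4\,\rd x^i\rd x^i+e^{2\psi}\rd y^2,\qquad \psi=c\,(1+r^2)^{-1/2}.
\]
The vacuum constraint $R[\gamma]=0$ is the flat space equation
\[
-\partial^2v=\tfrac3{16}\,|\partial\psi|^2\,v .
\]
Since $|\partial\psi|^2\le c^2(1+r^2)^{-2}$, for small $c$ this can be solved by iterating the Newtonian potential, starting from $v=1$. The solution is smooth, positive and radial, with $v=1+v_1/r+O(r^{-2})$ and $0<v_1=O(c^2)$. The charges are
\begin{equation}
\frac M{\vol S^1}=2v_1,\qquad \cM=2v_1-\frac c2 .
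\end{equation}
For small $c>0$ these complete vacuum data have $\cM<0$, and $\cM/M$ is unbounded below as $c\to0$. No bound of the form $\cM\ge{\rm const}\cdot|Q|$, with a nonnegative constant and $Q$ a brane charge, can hold for general initial data.

\subsection{Static spacetimes}

Let $g=-N^2\rd t^2+\gamma$ be static and satisfy (\ref{fall}). Suppose that the slice $\Sigma$ is connected, and is the union of a compact set and the asymptotic region. We take $N>0$ in the interior, and allow a boundary made of nondegenerate horizons. This means that near each boundary component $\gamma=\rd\rho^2+\gamma_\rho$, where $\gamma_\rho$ and $N/\rho$ are smooth in $\rho^2$ and $N/\rho$ tends to a positive constant, the surface gravity. We will prove the following.

\begin{quote}\em
If $\Ric[g](v,v)\ge0$ for all $v$ tangent to $\Sigma$, then $\cM\ge0$. Equality holds only if the spacetime is $\mathbb R^{1,d}\times X$.
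\end{quote}

The hypothesis holds in vacuum, and for a perfect fluid at rest whose pressure does not exceed its density. The result thus covers nonuniform black branes, localized black holes and static bubbles, for any $X$. No spin structure is needed.

Introduce the Riemannian metric $\hat g=N^2\rd\tau^2+\gamma$, whose Ricci tensor agrees with that of $g$ on vectors tangent to $\Sigma$. Near each horizon $\hat g$ is smooth for a suitable period of $\tau$. We use only $\tau$-independent functions and integrate over $\Sigma$ with weight $N$, so the periods need not agree between horizons. There are no boundary terms at the horizons, because $N$ vanishes there.

Let $\Omega_r\subset\Sigma$ be the region inside $Z_r=S_r\times X$, and let $\nu$ be the outward normal. Denote by $\Pi$, $\cH$ and $\hat\Delta_Z$ the extrinsic curvature, its trace and the Laplacian of the hypersurface swept out by $Z_r$ in the metric $\hat g$. For a smooth function $u$ with boundary value $z$, the Bochner and Reilly \cite{Reilly} formulas read
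\begin{align}
\cB[u]&\equiv\int_{\Omega_r}N\Big(|\hat\nabla\hat\nabla u|^2+\Ric[g](\hat\nabla u,\hat\nabla u)-(\hat\Delta u)^2\Big)\nonumber\\
&=\int_{Z_r}N\Big(\tfrac12\partial_\nu|\hat\nabla u|^2-u_\nu\hat\Delta u\Big)\label{bochner}\\
&=-\int_{Z_r}N\Big(\cH u_\nu^2+2u_\nu\hat\Delta_Zz+\Pi(\hat\nabla z,\hat\nabla z)\Big).\nonumber
\end{align}
For large $r$ we have $\cH>0$. Completing the square in the last line, as in \cite{MW}, shows that
\begin{equation}\label{I}
I[z]=\cB[u]+\int_{Z_r}N\cH\Big(u_\nu+\frac{\hat\Delta_Zz}{\cH}\Big)^2
\end{equation}
depends only on $z$.

We evaluate $I[x^i]$ in two ways. First take $u$ to be any smooth extension of the coordinate $x^i$ into the interior. The calculation in appendix \ref{app:surface} gives
\begin{equation}\label{limit}
\lim_{r\to\infty}\sum_iI[x^i]=\frac{8\pi d}{d-1}\,(\vol X)\,\cM .
\end{equation}
Second, take $u=u^i$ to minimize $\int_{\Omega_r}N|\hat\nabla u|^2$ with boundary value $x^i$. The minimizer is weakly harmonic for $\hat g$, including at the horizons, and is therefore smooth. Comparing the two evaluations gives
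\begin{multline}\label{formula}
\cM=\frac{d-1}{8\pi d\,\vol X}\lim_{r\to\infty}\sum_i\bigg\{\int_{\Omega_r}N\Big(|\hat\nabla\hat\nabla u^i|^2+\Ric[g](\hat\nabla u^i,\hat\nabla u^i)\Big)\\
+\int_{Z_r}N\cH\Big(u^i_\nu+\frac{\hat\Delta_Zx^i}{\cH}\Big)^2\bigg\}.
\end{multline}
Every term is nonnegative, and so $\cM\ge0$. The case of equality is treated in appendix \ref{app:zero}.

The volume integrals for $\cM$ in \cite{KT,KSTT} contain a component of the Riemann tensor that cannot be expressed through the stress-energy. Equation (\ref{formula}) contains only the Ricci tensor and squares. As a check, take the weak field string of \cite{KT}, with $D=5$, $T_{00}=\rho\,\delta^3(x)$ and $T_{11}=\lambda\,\delta^3(x)$. The squares are of second order, and $\Ric[g]_{ij}=\frac{8\pi}3(\rho-\lambda)\delta^3(x)\delta_{ij}$. Then (\ref{formula}) gives $\cM=\frac23(\rho-\lambda)$, which agrees with their $Q^{(01)}=-\frac13(\rho-\lambda)$ in the normalization (\ref{Ydef}).

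\section{Conclusions}

We have shown that a single tensor, $\cO_a$, decides whether a Yano tensor has gauge invariant Y-ADM charges. On Einstein backgrounds the higher rank charges belong exactly to the special Killing forms. For reduced holonomy compactifications they are well defined in the nonlinear theory and measure the mass together with the scalar charges. This also explains why they are not positive in general: a scalar charge can be of first order in a perturbation whose mass is of second order.

Several questions remain open. We have not classified the non-Einstein solutions of $\cO_a=0$, and we have carried out the nonlinear analysis only for $\kappa=0$. It is also natural to ask whether (\ref{formula}) has a version with antisymmetric tensor fields, which would give a Bogomol'nyi bound on $\cM$ for static charged branes.

\appendix

\section{The surface term for static spacetimes}\label{app:surface}

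We first show that the field equations improve the falloff of $\nabla_\alpha h_{ij}$. Each term in $\Ric[g]_{ij}$ has an even number of transverse indices. If it contains a transverse derivative or a mixed component of $h$, it therefore contains at least two such items. These terms are $O(r^{-d})$ when linear in $h$, and $O(r^{2-2d})$ otherwise.

The remaining terms are those present for a metric that is independent of $x$ and has no mixed components. They vanish when $h_{kl}$ is constant on $X$. Their sum is $-\frac12\nabla_X^2h_{ij}$, plus first and second $X$-derivatives of $h_{kl}$ with coefficients $O(r^{2-d})$. If $\nabla_\alpha h_{ij}=O(r^{-a})$, then using (\ref{fall}) and inverting the Laplacian on $X$ improves $a$ to $\min(d,a+d-2)$. Starting from $a=d-2$, we reach $\nabla_\alpha h_{ij}=O(r^{-d})$ in finitely many steps. All nonlinear terms in $\Ric[g]_{ij}$ are then $O(r^{2-2d})$.

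It follows that $\hat\nabla\hat\nabla x^i=O(r^{1-d})$ and $\cH=(d-1)/r+O(r^{1-d})$. Hence
\begin{equation}\label{small}
\cH\,x^i_\nu+\hat\Delta_Zx^i=\hat\Delta x^i-\hat\nabla_\nu\hat\nabla_\nu x^i=O(r^{1-d}),
\end{equation}
and the square in (\ref{I}) contributes $O(r^{2-d})$ when $u=x^i$.

To evaluate $\cB[x^i]$ we use (\ref{bochner}). Set $\chi=h^\alpha{}_\alpha+N^2-1$. Up to terms that are $O(r^{3-2d})$,
\[
\sum_i\tfrac12\partial_\nu|\hat\nabla x^i|^2=-\tfrac12\partial_rh_{jj},\qquad
\hat\Delta x^i=-\partial_jh_{ij}-\nabla^\alpha h_{i\alpha}+\tfrac12\partial_i(h_{jj}+\chi).
\]
The integrand, summed over $i$, is then $\mu+\nabla^\alpha b_\alpha-\frac12\partial_r\chi$. Denoting averages over $X$ by angle brackets, we have
\begin{equation}\label{almost}
\lim_{r\to\infty}\sum_iI[x^i]=\big(m-\tfrac12m'\big)\vol X,\qquad m'=\lim_{r\to\infty}\int_{S_r}\partial_r\langle\chi\rangle\,\rd A .
\end{equation}

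It remains to relate $m'$ to $m$. Let $G^L_{ij}$ be the linearized Einstein tensor of $\langle h_{ij}\rangle$ on $\mathbb R^d$. Averaging the $ij$ components of (\ref{RicL}) over $X$ gives
\[
G^L_{ij}=\tfrac12\big(\partial_i\partial_j-\delta_{ij}\partial^2\big)\langle\chi\rangle+O(r^{-d-\eta}).
\]
The angular part of $\partial^2$ integrates to zero over $S_r$, and so
\[
\lim_{r\to\infty}\int_{S_r}x^i\theta^jG^L_{ij}\,\rd A=-\tfrac12(d-1)\,m' .
\]
On the other hand, extend $\langle h_{ij}\rangle$ smoothly into the ball and use the identity
\[
\partial_j\big(x^iG^L_{ij}\big)=-\tfrac12(d-2)\,\partial_i\big(\partial_j\langle h_{ij}\rangle-\partial_i\langle h_{jj}\rangle\big),
\]
as in \cite{Herzlich}. This shows that the same limit equals $-\frac12(d-2)\,m$. Thus $m'=\frac{d-2}{d-1}\,m$, and substituting in (\ref{almost}) gives (\ref{limit}).

\section{Static spacetimes with zero mass density}\label{app:zero}

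Suppose that $\cM=0$, so that each term in (\ref{formula}) tends to zero. For a constant unit vector $e_i$, set $u=e_iu^i$ and $w=|\hat\nabla u|-1$. Both depend on $r$. Since $|\hat\nabla w|\le|\hat\nabla\hat\nabla u|$, we have $\int_{\Omega_r}N|\hat\nabla w|^2\to0$.

The last term of (\ref{formula}), together with (\ref{small}), gives $r^{-1}\int_{Z_r}(u_\nu-e_ix^i_\nu)^2\to0$. The tangential derivatives of $u$ and $e_ix^i$ agree, and $|\hat\nabla(e_ix^i)|=1+O(r^{2-d})$. Therefore $r^{-1}\int_{Z_r}w^2\to0$.

Fix a large radius $R$. Integrating along radial lines, and using the Cauchy-Schwarz inequality with $\int_R^\infty r^{1-d}\rd r<\infty$, we find
\[
\int_{Z_R}w^2\le C_R\Big(\int_{\Omega_r}N|\hat\nabla w|^2+r^{1-d}\int_{Z_r}w^2\Big)\to0 .
\]
The Poincar\'e inequality then gives $\int_{\Omega_R}Nw^2\to0$. After constants are subtracted, elliptic estimates show that a subsequence of the harmonic functions $u^i$ converges smoothly on compact sets. The limits satisfy $\hat\nabla\hat\nabla u^i=0$, and $|\hat\nabla(e_iu^i)|=1$ for every unit $e_i$.

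The gradient of $u^1$ is thus a covariantly constant unit vector field on $\Sigma$. The $\tau\tau$ component of $\hat\nabla\hat\nabla u^1=0$ shows that it annihilates $N$, and so it is tangent to any horizon. But $u^1$ would have a maximum on a compact horizon, where its gradient would then vanish. Hence there are no horizons.

The flow of this field is complete and consists of isometries preserving $N$. Each flow line leaves every compact set, because $u^1$ increases along it at unit rate. Since $N\to1$ at infinity, $N=1$ everywhere. Finally, take the pointed limit of $(\Sigma,\gamma)$ along a flow line. It is $(\Sigma,\gamma)$ itself by invariance, and it is $\mathbb R^d\times X$ by (\ref{fall}). The spacetime is therefore $\mathbb R^{1,d}\times X$.

\end{document}
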